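\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=teal]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}

\title{The Query Complexity of Finding Common Ground}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many questions must a population answer before a statement can be chosen as its common ground? \citet{CGP26} formalize this task as finding, with probability $1-\delta$, an alternative in the $\epsilon$-proportional veto core, given query access to the voters and to a distribution over alternatives. Their algorithm uses $O(\epsilon^{-2}\log\frac{1}{\epsilon\delta})$ generated alternatives, together with either that many least-favorite queries or $O(\epsilon^{-4}\log^2\frac1{\epsilon\delta})$ pairwise comparisons.

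We determine the complexity of all three query types up to constant factors. For generated alternatives and least-favorite queries, $O(\epsilon^{-2}\log\frac1\delta)$ suffice, which matches the known lower bounds. For pairwise comparisons, we improve both the upper and the lower bound and show that the optimal expected number is $\Theta(\epsilon^{-3}\log\frac1\delta)$.

The pairwise algorithm is a form of deferred acceptance in which each voter holds on to the worst alternative she has seen. Both of our upper bounds rest on a sampling lemma that uses monotonicity in place of a union bound over alternatives.
\end{abstract}

\section{Introduction}

A divided community needs ways to find positions that all of its factions can live with. Language models can draft candidate positions in any quantity, and systems such as the Habermas machine \citep{TBJ24} already combine such drafts with a vote among participants. The attention of those participants, however, is scarce. A method for finding common ground is only useful if it asks them few questions, and easy ones.

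\citet{CGP26} give the task a precise meaning through the \emph{proportional veto core} (PVC) of \citet{Moulin81,Moulin82}. Statements are drawn from a distribution, such as the output of a language model. An $\alpha$ fraction of the voters may block a statement if they all prefer a common set of statements of probability more than $1-\alpha+\epsilon$. The statements that nobody can block form the \emph{$\epsilon$-PVC}. Their main theorem finds such a statement with probability $1-\delta$ by sampling $O(\epsilon^{-2}\log\frac1{\epsilon\delta})$ statements and letting random voters strike out their least favorites until one is left.

This procedure asks few questions, but a typical question requires a voter to read a large part of the sample. If the questions are broken into comparisons between two statements, their number grows to $\tilde O(\epsilon^{-4})$. \citet{CGP26} show that this many comparisons are needed to always find an element of the exact PVC \emph{of the sample}. For the original problem, on the other hand, their lower bound is only $\Omega(\epsilon^{-2}\log\frac1\delta)$. Which exponent is correct? And does the sample really need the extra factor of $\log\frac1\epsilon$? Our aim is
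\begin{quote}
to determine, up to constant factors, how many queries of each type it takes to find an element of the $\epsilon$-PVC.
\end{quote}

\subsection{Our Contributions}

We work in the model of \citet{CGP26}. A \emph{generative query} draws an alternative, a \emph{min-query} asks a voter for her least favorite in a set, and a \emph{pairwise query} asks her to compare two alternatives. Table~\ref{tab:results} summarizes the results.

\begin{table}[ht]
\centering
\caption{Queries needed to find an element of the $\epsilon$-PVC with probability $1-\delta$. The previous bounds are due to \citet{CGP26}. The new pairwise bound concerns the expected number of queries on a worst-case instance.}
\label{tab:results}
\smallskip
\begin{tabular}{llll}
\toprule
Query type & Previous upper bound & Previous lower bound & This paper\\
\midrule
Generative & $O(\epsilon^{-2}\log\frac1{\epsilon\delta})$ & $\Omega(\epsilon^{-2}\log\frac1\delta)$ & $O(\epsilon^{-2}\log\frac1\delta)$\\[2pt]
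Min & $O(\epsilon^{-2}\log\frac1{\epsilon\delta})$ & $\Omega(\epsilon^{-2}\log\frac1\delta)$ & $O(\epsilon^{-2}\log\frac1\delta)$\\[2pt]
Pairwise & $O(\epsilon^{-4}\log^2\frac1{\epsilon\delta})$ & $\Omega(\epsilon^{-2}\log\frac1\delta)$ & $\Theta(\epsilon^{-3}\log\frac1\delta)$\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Upper Bounds}
We first show that $O(\epsilon^{-2}\log\frac1\delta)$ generative queries and min-queries suffice (Theorem~\ref{thm:min}). At the same time, the expected number of alternatives in a min-query falls from $\tilde O(\epsilon^{-2})$ to $\tilde O(\epsilon^{-1})$. We then give an algorithm that keeps the optimal number of generative queries and makes $O(\epsilon^{-3}\log\frac1\delta)$ pairwise queries in expectation (Theorem~\ref{thm:pair}). If a budget must be fixed in advance, $O(\epsilon^{-3}\log^2\frac1\delta)$ pairwise queries are enough (Corollary~\ref{cor:cap}).

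\subsubsection*{Lower Bound}
We prove that every algorithm needs $\Omega(\epsilon^{-3}\log\frac1\delta)$ pairwise queries in expectation, even if the distribution is known to be uniform on a given finite set (Theorem~\ref{thm:lower}). The bound applies more generally to the total number of alternatives shown to voters, even when voters rank everything they are shown. Larger queries can therefore reduce the number of questions, but not the order of the total amount of reading.

\subsection{Related Work}

The closest work is that of \citet{CGP26}, and we know of no later improvement of their bounds. Our first algorithm modifies theirs, which runs voting by veto \citep{Mueller78,Moulin82} on a sample. Our hard instance combines two devices that they use in separate lower bounds: a slightly biased coin, and alternatives hidden at the bottom of individual rankings.

Our certificates are approximate versions of the known description of the veto core by flows and matchings \citep{IK21,KK23,Peters23}, which is tied to the domination graphs of \citet{GHS20}. Recent papers extend the veto core to committees \citep{AGL26}, rankings \citep{MK26}, and collective consent \citep{DKV26}. Elicitation has also been studied with metric distortion as the objective, through sampled voters \citep{AFP22}, pairwise comparisons \citep{EHM24}, and few rounds of communication \citep{CCW26}. \citet{BAA26} study sample complexity for a different notion of consensus.

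Several of our tools come from two-sided matching. The pairwise algorithm runs deferred acceptance \citep{GS62} for a bounded number of rounds, and Lemma~\ref{lem:mono} is a round-by-round form of its familiar comparative statics \citep{GS85}. The proof of Lemma~\ref{lem:object} adapts an idea of \citet{IM05} and \citet{KP09}: when preference lists are random, a chain of rejections is unlikely to return to its origin. The sampling lemma starts from the exponential change of measure behind Chernoff bounds. As in stability-based generalization bounds \citep{BE02}, it exploits a property of the algorithm instead of a guarantee for all candidates at once. Finally, the lower bound adds up divergences query by query, as is standard for bandit problems \citep{ACFS02}.

\section{Model}\label{sec:model}

There is a finite set $\cN$ of voters and a possibly infinite set $\cM$ of alternatives. Voter $i$ has a strict ranking $\succ_i$ of $\cM$, which we assume to be measurable as a subset of $\cM\times\cM$. We write $\mu$ for the measure of an unknown distribution $\cD$ over $\cM$, and $\nu$ for the uniform distribution on $\cN$.

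A \textbf{generative query} returns an independent draw from $\cD$. Preferences are accessed through \textbf{discriminative queries}. A \emph{min-query} names a voter and a finite set of alternatives and returns the one she ranks lowest. The cardinality of the set is the \emph{size} of the query, and a \emph{pairwise query} is a min-query of size two.

\begin{definition}[\citealp{CGP26}]
An alternative $a$ is \textbf{$\epsilon$-blocked} if there are $T\subseteq\cN$ and a measurable $S\subseteq\cM$ such that
\begin{itemize}
\item $b\succ_i a$ for all $i\in T$ and $b\in S$, and
\item $\mu(S)>1-\nu(T)+\epsilon$.
\end{itemize}
We denote the set of $\epsilon$-blocked alternatives by $\cB$. The \textbf{$\epsilon$-PVC} is $\cM\setminus\cB$.
\end{definition}

Throughout, $0<\epsilon<1$ and $0<\delta\le1/2$, and logarithms are natural.

\subsubsection*{Repeated Alternatives}
Two generative queries may return the same alternative. Our algorithms therefore attach an independent uniform tag from $[0,1]$ to each draw, and treat every voter as ordering copies of an alternative by their tags. This defines an instance on $\cM\times[0,1]$, in which each query can be answered by at most one original query of no larger size. If $(T,S)$ blocks $a$, then $(T,S\times[0,1])$ blocks every tagged copy of $a$, so a correct output for the tagged instance is correct for the original one. In the upper bounds, we may thus assume that $\mu$ has no point masses and that independent draws are almost surely distinct.

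\section{Algorithmic Results}\label{sec:alg}

This section presents one algorithm for min-queries and one for pairwise queries. Both use the parameters
\begin{equation}\label{eq:param}
k=\lceil 4/\epsilon\rceil,\qquad L=10+\lceil\log(1/\delta)\rceil,\qquad r=kL,\qquad n=kr,\qquad m=n+r.
\end{equation}
Note that $k\ge5$ and $m=(k+1)r=O(\epsilon^{-2}\log\frac1\delta)$. Both algorithms begin by drawing the \emph{random sample}: a set $X$ of $m$ generated alternatives and a list $Y$ of $n$ independent, uniformly random voters. We call the positions $1,\dots,n$ of the list \emph{seats}. Each seat has the ranking of its voter, and one voter may fill several seats.

For the analysis, we also consider inputs with more alternatives and fewer voters. A \emph{sample} is a pair $(X,Y)$, where $X\subseteq\cM$ is finite with $|X|\ge m$ and $Y\in(\cN\cup\{\bot\})^n$. A seat with entry $\bot$ \emph{abstains}, and $z(Y)$ is the number of such seats. Each algorithm will be analyzed through a weight function of the following kind.

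\begin{definition}\label{def:weight}
A measurable function $w(a;X,Y)\ge0$, defined for samples $(X,Y)$ and $a\in X$, is \textbf{admissible} if it has three properties.
\begin{itemize}
\item[(W1)] \emph{Monotonicity.} The value $w(a;X,Y)$ does not decrease when an alternative is added to $X$ or an entry of $Y$ is replaced by $\bot$.
\item[(W2)] \emph{Certification.} If $z(Y)=0$ and $w(a;X,Y)>0$, then at least $n-r$ seats can be assigned distinct alternatives from $X$ so that each of them ranks its alternative strictly below $a$.
\item[(W3)] \emph{Small total.} $\sum_{a\in X}w(a;X,Y)\le |X|-n+z(Y)+r$.
\end{itemize}
\end{definition}

The weights that we use depend only on $Y$ and on how the voters rank $X$, so their measurability is automatic.

\subsection{Min-Queries}

Algorithm~\ref{alg:min} departs from the algorithm of \citet{CGP26} in two ways. It stops while at least $r$ alternatives remain and picks one at random, which is what allows us to save the logarithmic factor. It also shows each voter only a random part of the remaining alternatives, which keeps the queries small.

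\begin{algorithm}[ht]
\caption{Finding an element of the $\epsilon$-PVC with min-queries}\label{alg:min}
\DontPrintSemicolon
Draw the random sample $(X,Y)$. Set $P_1=X$ and $q=(L+\log(k+1))/r$.\;
\For{$s=1,\dots,n$}{
Form $V_s$ by including each element of $P_s$ independently with probability $q$.\;
If $V_s=\emptyset$, set $P_{s+1}=P_s$. Otherwise, ask seat $s$ for its least favorite $x$ in $V_s$ and set $P_{s+1}=P_s\setminus\{x\}$.\;
}
\Return{a uniformly random element of $P_{n+1}$}
\end{algorithm}

\begin{theorem}\label{thm:min}
With probability at least $1-\delta$, the output of Algorithm~\ref{alg:min} lies in the $\epsilon$-PVC. The algorithm always makes $O(\epsilon^{-2}\log\frac1\delta)$ generative queries and min-queries, and each queried set $V_s$ has expected size $O(\epsilon^{-1}\log\frac1{\epsilon\delta})$.
\end{theorem}

\begin{proof}
There are $m$ generative queries and at most $n$ min-queries, and $\E|V_s|\le qm=(k+1)(L+\log(k+1))$. We have $q\le(L+k)/(kL)\le1$ and
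\begin{equation}\label{eq:q}
(1-q)^r\le e^{-qr}=\frac{e^{-L}}{k+1}.
\end{equation}

Extend the loop to arbitrary samples by letting abstaining seats remove nothing. We realize its randomness by independent coins $\xi_{s,x}\in\{0,1\}$ of mean $q$, with $V_s=\{x\in P_s:\xi_{s,x}=1\}$. Say that $a$ \emph{survives} if $a\in P_{n+1}$. Say that seat $s$ \emph{objects} to $a$ if it does not abstain and it ranks no element of $V_s$ strictly below $a$. Define
\[
w(a;X,Y)=\Pr\nolimits_\xi(a\text{ survives and at most $r$ seats object to }a).
\]
We check that $w$ is admissible.

For (W1), add an alternative or make a seat abstain, keep the existing coins, and mark the new run by primes. We claim that $P_s\subseteq P'_s$ for all $s$. This is clear for $s=1$. Suppose that it holds for $s$, so that $V_s\subseteq V'_s$, and that seat $s$ removes some $x\in P_s$ in the new run. Then $s$ abstains in neither run, $x\in V_s$, and $x$ is the least favorite of $s$ in $V'_s$. Hence $s$ also removes $x$ in the old run, which proves the claim for $s+1$. It follows that old survivors still survive and that no new objections arise.

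For (W2), when nobody abstains, each seat that does not object to $a$ removes an alternative that it ranks strictly below $a$. These alternatives are distinct.

For (W3), the number of survivors is $|X|-n+z(Y)$ plus the number of non-abstaining seats with $V_s=\emptyset$. As $|P_s|\ge r$ for all $s$, the last number has expectation at most $n(1-q)^r\le r$ by \eqref{eq:q}.

By Lemma~\ref{lem:sampling} below, the expected number of blocked survivors with at most $r$ objections is therefore at most $12re^{-L}$.

It remains to count survivors with more than $r$ objections. Fix the sample and $a\in X$. Whether seat $s$ objects to $a$ is determined by the coins of earlier seats and the coins $\xi_{s,x}$ with $x\ne a$. If $s$ objects, $a\in P_s$, and $\xi_{s,a}=1$, then $s$ removes $a$. Revealing $\xi_{s,a}$ last at each seat, we see that $a$ survives more than $r$ objections with probability at most $(1-q)^r$. By \eqref{eq:q}, the expected number of such survivors is at most $m(1-q)^r\le re^{-L}$.

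Since there are always at least $r$ survivors, the output is blocked with probability at most $13e^{-L}\le\delta$.
\end{proof}

The missing step is a bound on the weight of the blocked alternatives. A concentration inequality shows that a fixed blocked alternative has a certificate as in (W2) with probability $e^{-\Omega(L)}$. Summing this over all $m$ alternatives and dividing by $r$ loses a factor of order $1/\epsilon$, which would force $L$ to grow with $\log\frac1\epsilon$.

We avoid this loss by proving a relative bound. The expected weight of a blocked alternative is exponentially smaller than its expected weight in a sample with slightly more alternatives and slightly fewer voters. This second sample is the same for all blocked alternatives, and its total weight is only $O(r)$.

\begin{lemma}\label{lem:sampling}
If $w$ is admissible and $(X,Y)$ is the random sample, then
\[
\E\sum_{a\in X\cap\cB}w(a;X,Y)\le12re^{-L}.
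\]
\end{lemma}

\begin{proof}
Let $Z$ and $Z^+$ be lists of $m-1$ and $m+3r-1$ independent draws from $\mu$. Let $Y^-$ have $n$ independent entries, each equal to $\bot$ with probability $1/(k+1)$ and drawn from $\nu$ otherwise. Take these lists and $Y$ to be independent. For $a\in\cM$, put
\[
f(a)=\E\,w(a;\{a\}\cup Z,Y),\qquad f^+(a)=\E\,w(a;\{a\}\cup Z^+,Y^-).
\]
By symmetry among the generated alternatives, the expectation in the lemma equals $m\int_{\cB}f\,d\mu$. The same symmetry and (W3) give
\[
(m+3r)\int_{\cM} f^+\,d\mu\le (m+3r-n)+\frac n{k+1}+r\le6r.
\]
It therefore suffices to prove that
\begin{equation}\label{eq:relative}
f(a)\le2e^{-L}f^+(a)\qquad\text{for every }a\in\cB.
\end{equation}

Fix $a\in\cB$ and a pair $(T,S)$ that blocks it. Let $U=\cM\setminus S$, $\alpha=\nu(T)$, and $\beta=\mu(U)$, so that $\alpha-\beta>\epsilon\ge4/k$. We tilt both distributions in favor of $a$. With $\lambda=1+1/k$, define the probability measures
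\[
\tilde\mu(dx)=\frac{\lambda^{\one[x\in U]}}{1+\beta/k}\,\mu(dx),\qquad
\tilde\nu(i)=\frac{\lambda^{-\one[i\in T]}}{1-\alpha/(k+1)}\,\nu(i).
\]
Let $\tilde f(a)$ be defined like $f(a)$, but with the entries of $Z$ and $Y$ drawn from $\tilde\mu$ and $\tilde\nu$.

\emph{Step 1: $f(a)\le e^{-L}\tilde f(a)$.} Let $c_U$ be the number of entries of $Z$ in $U$, and $c_T$ the number of entries of $Y$ in $T$. The density of the original law of $(Z,Y)$ with respect to the tilted law is
\[
\Phi=\Big(1+\frac\beta k\Big)^{m-1}\Big(1-\frac\alpha{k+1}\Big)^n\lambda^{c_T-c_U}.
\]
Suppose that $w(a;\{a\}\cup Z,Y)>0$. By (W2), at least $c_T-r$ seats with voters in $T$ are assigned distinct alternatives that they rank strictly below $a$. These alternatives differ from $a$ and lie outside $S$, so $c_T-c_U\le r$. Since $m/k=r+L$ and $n/(k+1)\ge r-L$, we obtain
\[
\log\Phi\le\frac{\beta m}k-\frac{\alpha n}{k+1}+\frac rk
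\le\beta(r+L)-\alpha(r-L)+L
\le-(\alpha-\beta)r+3L\le-L.
\]
Thus $w\Phi\le e^{-L}w$. Taking expectations under the tilted law completes the step.

\emph{Step 2: $\tilde f(a)\le2f^+(a)$.} We use the inequalities $\tilde\nu\ge\nu/\lambda$ and $\tilde\mu\le\lambda\mu$ to couple the two samples.

For the voters, draw $\tilde Y$ from $\tilde\nu^n$. Independently keep each entry $i$ with probability $\nu(i)/(\lambda\tilde\nu(i))$, and otherwise replace it by $\bot$. The resulting entry equals any given voter $i$ with probability $\nu(i)/\lambda$, and $1-1/\lambda=1/(k+1)$. So we may take the resulting list to be $Y^-$.

For the alternatives, independently mark each entry $x$ of $Z^+$ with probability $\lambda^{-1}\frac{d\tilde\mu}{d\mu}(x)$. Each entry is unmarked with probability $1/(k+1)$. Conditional on the set of marked positions, the marked entries are independent draws from $\tilde\mu$. As $k\ge5$, the expected number of unmarked entries is at most $(k+4)r/(k+1)\le3r/2$. By Markov's inequality, with probability at least $1/2$ there are at most $3r$ unmarked entries, and hence at least $m-1$ marked ones.

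Conditional on this event, the list $\tilde Z$ of the first $m-1$ marked entries has law $\tilde\mu^{m-1}$ and is independent of $\tilde Y$. By (W1),
\[
w(a;\{a\}\cup Z^+,Y^-)\ge w(a;\{a\}\cup\tilde Z,\tilde Y).
\]
Since $w\ge0$, this gives $f^+(a)\ge\tilde f(a)/2$. The two steps together prove \eqref{eq:relative}.
\end{proof}

\subsection{Pairwise Discriminative Queries}

Replacing each min-query of Algorithm~\ref{alg:min} by a sequence of comparisons already reduces the pairwise complexity to $\tilde O(\epsilon^{-3})$. To reach the optimal bound, we let voters revise their vetoes.

The following \emph{deferred veto process} runs on a sample for $\tau=5k^2$ rounds. Each $x\in X$ has a \emph{route} $\sigma_x(1),\dots,\sigma_x(\tau)$, and all route entries are independent, uniformly random seats. At the start, no seat holds an alternative. A round consists of two steps.
\begin{enumerate}
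\item Every alternative that is not being held \emph{visits} the next seat on its route.
\item Every visited seat that does not abstain considers its new visitors together with the alternative it holds, if any. It \emph{holds} its least favorite among them and \emph{releases} the others. An abstaining seat releases all its visitors.
\end{enumerate}
In this subsection, a seat \emph{objects} to $a$ if it does not abstain and has not been visited by any alternative that it ranks strictly below $a$. Let $d(a)$ be the number of seats that object to $a$ at the end. Let $R(a)$ be the number of times that $a$ is released, and let $R=\sum_{a\in X}R(a)$.

Each release of $a$ is evidence that a random seat would rather veto something else. Algorithm~\ref{alg:pair} accordingly favors alternatives that are released often.

\begin{algorithm}[ht]
\caption{Finding an element of the $\epsilon$-PVC with pairwise queries}\label{alg:pair}
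\DontPrintSemicolon
Draw the random sample $(X,Y)$.\;
\Repeat{$d(a)\le r$}{
Run the deferred veto process on $(X,Y)$ from the start, with new routes.\;
Choose $a\in X$ with probability $R(a)/R$.\;
Compute $d(a)$ as the number of seats that hold nothing, hold $a$, or prefer the alternative they hold to $a$.\;
}
\Return{$a$}
\end{algorithm}

\begin{theorem}\label{thm:pair}
With probability at least $1-\delta$, the output of Algorithm~\ref{alg:pair} lies in the $\epsilon$-PVC. The algorithm always uses $O(\epsilon^{-2}\log\frac1\delta)$ generative queries and voters, and its expected number of pairwise queries is at most $14k^3L=O(\epsilon^{-3}\log\frac1\delta)$.
\end{theorem}

\begin{proof}
We use three properties of the process, proved as Lemmas~\ref{lem:mono}--\ref{lem:object} below. Call an iteration of the loop a \emph{trial}. Conditional on the sample, the trials are independent and identically distributed.

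Fix the sample. Lemma~\ref{lem:count} gives $R\ge r\tau$, and Lemma~\ref{lem:object} gives $\E[R(a)\one[d(a)>r]]\le2k$ for every $a\in X$. A trial thus fails to end the loop with probability at most
\[
\frac{2km}{r\tau}=\frac{2(k+1)}{5k}\le\frac12.
\]
In particular, the expected number of trials is at most two.

A seat finds its least favorite among $c$ alternatives with $c-1$ comparisons, and then releases $c-1$ alternatives. So the process uses $R$ pairwise queries, and computing $d(a)$ takes at most $n$ more. By Lemma~\ref{lem:count}, a trial has expected cost at most $\frac65r\tau+n=6kn+n\le7kn$. Whether a trial takes place depends only on earlier trials, so the expected total cost is at most $14kn=14k^3L$.

For correctness, define on all samples
\[
w(a;X,Y)=\frac1\tau\,\E_\sigma\big[R(a)\one[d(a)\le r]\big].
\]
Lemma~\ref{lem:mono} gives (W1), and Lemma~\ref{lem:count} gives (W3). If nobody abstains, the seats that do not object to $a$ hold distinct alternatives that they rank strictly below $a$, which gives (W2).

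Given the sample, a trial ends the loop with a blocked alternative with probability at most $\frac1r\sum_{a\in X\cap\cB}w(a;X,Y)$, because $R\ge r\tau$. Summing over the trials multiplies this bound by at most two. Averaging over the sample and applying Lemma~\ref{lem:sampling}, we find that the output is blocked with probability at most $24e^{-L}\le\delta$.
\end{proof}

To prove the three lemmas, we allow the route of $x$ to have any length $\ell_x\in\{0,\dots,\tau\}$. An alternative that has used up its route makes no further visits. We write $(x,j)$ for the $j$th visit of $x$. Unless stated otherwise, all routes have full length $\tau$.

\begin{lemma}\label{lem:mono}
Fix a sample and the routes. Suppose that we extend a route, add an alternative with any route, or make a seat abstain. Then, for every $t$ and every original alternative $x$, the set of visits in the first $t$ rounds can only grow, the number of releases of $x$ in those rounds can only increase, and the set of seats objecting to $x$ after round $t$ can only shrink.
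\end{lemma}

\begin{proof}
Adding an alternative is the same as extending an empty route, so we consider the other two changes. Let $R_t(x)$ count the releases of $x$ in the first $t$ rounds, with $R_0(x)=0$. For $t\ge1$, the set of visits in the first $t$ rounds is
\begin{equation}\label{eq:visits}
\Lambda_t=\big\{(x,j):1\le j\le\min\{R_{t-1}(x)+1,\ell_x\}\big\}.
\end{equation}
A visited, non-abstaining seat always holds its least favorite among all its visitors so far. Hence a visit of $x$ has ended in a release exactly if the visited seat does not object to $x$. That is,
\begin{equation}\label{eq:releases}
R_t(x)=\big|\{j:(x,j)\in\Lambda_t\text{ and }\sigma_x(j)\text{ does not object to $x$ after round }t\}\big|.
\end{equation}
We now use induction on $t$. If no $R_{t-1}(x)$ decreases under the change, then $\Lambda_t$ can only grow by \eqref{eq:visits}. Additional visits and abstentions can only remove objections. By \eqref{eq:releases}, no $R_t(x)$ decreases.
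\end{proof}

\begin{lemma}\label{lem:count}
On every sample, $R\ge r\tau$ and $\E_\sigma R\le(|X|-n+z(Y)+r/5)\,\tau$.
\end{lemma}

\begin{proof}
Let $u_t$ be the number of non-abstaining seats that are not visited in the first $t$ rounds. The alternatives released in round $t$ are exactly those that are not held at its end. Their number is $|X|-n+z(Y)+u_t\ge r$, which proves the first claim.

It follows that every round has at least $r$ visits. These use route entries that have not been read before, so their destinations are independent and uniform given the past. Hence $\E u_t\le n(1-1/n)^{rt}\le ne^{-t/k}$, and $\sum_{t\ge1}\E u_t\le nk=r\tau/5$.
\end{proof}

The last lemma is the heart of the analysis. If more than a $1/k$ fraction of the seats object to $a$, one expects $a$ to reach such a seat within about $k$ visits and to stay there. The difficulty is that the objecting seats depend on the route of $a$. When $a$ displaces another alternative, it starts a chain of visits that could return and dislodge $a$ itself. We show that this chain is too short for a return to be likely, because $\tau\le n/2$.

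\begin{lemma}\label{lem:object}
On every sample without abstentions, each $a\in X$ satisfies $\E_\sigma\big[R(a)\one[d(a)>r]\big]\le2k$.
\end{lemma}

\begin{proof}
For $0\le j\le\tau$, let $\Pi^j$ be the run in which the route of $a$ is cut to its first $j$ entries and all other routes are unchanged. The actual run is $\Pi^\tau$. Let $\Lambda^j$ be the set of all visits in $\Pi^j$, and let $O^j$ be the set of seats that object to $a$ at its end. By Lemma~\ref{lem:mono}, $\Lambda^{j-1}\subseteq\Lambda^j$ and $O^j\subseteq O^{j-1}$. Define the event
\[
G_j=\{a\text{ is released $j$ times in $\Pi^j$, and }|O^j|>r\}.
\]
For $j\le j'$, the runs $\Pi^j$ and $\Pi^{j'}$ agree up to and including the round in which $a$ is released for the $j$th time, and agree throughout if there is no such round. Consequently, for $1\le j\le\tau$,
\begin{equation}\label{eq:nested}
\{R(a)\ge j\text{ and }d(a)>r\}\subseteq G_j\subseteq G_{j-1}.
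\end{equation}

We next show that, for every choice of routes,
\begin{equation}\label{eq:chain}
|\Lambda^j\setminus\Lambda^{j-1}|\le\tau.
\end{equation}
In either run, the number of visits in a given round is $|X|-h-g$. Here $h$ is the number of alternatives held at the start of the round, and $g\in\{0,1\}$ indicates that $a$ is not held and has used up its route. The number $h$ equals the number of seats visited in earlier rounds, so by Lemma~\ref{lem:mono} it is at least as large in $\Pi^j$ as in $\Pi^{j-1}$. Thus $\Pi^j$ has at most one more visit than $\Pi^{j-1}$ in each round. Together with $\Lambda^{j-1}\subseteq\Lambda^j$, this proves \eqref{eq:chain}.

Now condition on the run $\Pi^{j-1}$, meaning the set $\Lambda^{j-1}$ and the route entries indexed by it, and suppose that $G_{j-1}$ holds. The run reads no other entries, so all other entries remain independent and uniform. Reveal $s=\sigma_a(j)$. With probability more than $r/n=1/k$, we have $s\in O^{j-1}$.

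Given such an $s$, simulate $\Pi^j$, revealing each further entry when it is first needed. Each of these entries equals $s$ with conditional probability $1/n$, and by \eqref{eq:chain} there are at most $\tau$ of them. Since $\tau/n=5/L\le1/2$, with probability at least $1/2$ none of them equals $s$. In that case, every visit to $s$ in $\Pi^j$ is either $(a,j)$ or a member of $\Lambda^{j-1}$, so $s\in O^j$. By \eqref{eq:releases}, the $j$th visit of $a$, if it happens at all, does not end in a release. Hence $G_j$ fails.

We have shown that $\Pr(G_j)\le(1-\frac1{2k})\Pr(G_{j-1})$. Using \eqref{eq:nested},
\[
\E_\sigma\big[R(a)\one[d(a)>r]\big]\le\sum_{j=1}^\tau\Pr(G_j)\le\sum_{j\ge1}\Big(1-\frac1{2k}\Big)^j\le2k.\qedhere
\]
\end{proof}

Cutting off long runs gives a bound that holds with certainty.

\begin{corollary}\label{cor:cap}
An element of the $\epsilon$-PVC can be found with probability at least $1-\delta$ by an algorithm that never makes more than $O(\epsilon^{-2}\log\frac1\delta)$ generative queries and $O(\epsilon^{-3}\log^2\frac1\delta)$ pairwise queries.
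\end{corollary}

\begin{proof}
In Algorithm~\ref{alg:pair}, abandon any trial that would exceed $28kn$ queries, and return an arbitrary element of $X$ after $4L$ unsuccessful trials. This uses at most $112k^3L^2$ pairwise queries. Given the sample, Markov's inequality shows that a trial is abandoned with probability at most $1/4$, so it succeeds with probability at least $1/4$. All trials fail with probability at most $(3/4)^{4L}\le e^{-L}$. The expected number of trials is at most four, so the argument for Theorem~\ref{thm:pair} bounds the probability that a trial returns a blocked alternative by $48e^{-L}$. Finally, $49e^{-L}\le\delta$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\citet[Theorems 5.1 and 5.2]{CGP26} show that, for small $\epsilon$ and $\delta$, finding an element of the $\epsilon$-PVC with probability $1-\delta$ requires $\Omega(\epsilon^{-2}\log\frac1\delta)$ generative queries and $\Omega(\epsilon^{-2}\log\frac1\delta)$ discriminative queries in the worst case.\footnote{Because the blocking inequality is strict, their two-alternative instances should be taken with bias $2\epsilon$ in place of $\epsilon$. Only the constants are affected.} The query counts in Theorem~\ref{thm:min} are therefore optimal. In this section, we prove that Theorem~\ref{thm:pair} is optimal as well.

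We allow the algorithm a stronger kind of query. A \emph{ranking query} of size $\ell$ names any voter and any $\ell$ alternatives, generated or not, and returns her ranking of them. The algorithm may be randomized and adaptive.

In the hard instance, two parties of equal size each spend part of their veto power on alternatives that only one voter dislikes. The party with more power left over prevails. Identifying it requires estimating a bias of order $\epsilon$, and each observation requires finding one voter among roughly $1/\epsilon$.

\begin{theorem}\label{thm:lower}
Let $\epsilon\le1/64$ and $\delta\le1/16$. Suppose that an algorithm with generative and ranking queries returns an element of the $\epsilon$-PVC with probability at least $1-\delta$ on every instance. Then on some instance, the total size $Q$ of its ranking queries satisfies
\[
\E Q=\Omega\big(\epsilon^{-3}\log\tfrac1\delta\big).
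\]
This holds even if $\cM$ is finite and known, and $\cD$ is known to be uniform.
\end{theorem}

\begin{proof}
Put $K=\lfloor1/(8\epsilon)\rfloor\ge8$ and $\gamma=8\epsilon\le1/8$. The voters form two parties $N_1$ and $N_2$ of size $K$ each. For a large integer $H$, the alternatives form three disjoint sets $A_1,A_2,C$ with $|A_1|=|A_2|=H$ and $|C|=2H$, and $\cD$ is uniform. Each $b\in C$ has an \emph{opponent} $o(b)\in\cN$, and we write $C_i=o^{-1}(i)$. For $\theta\in\{1,2\}$, voter $i\in N_\theta$ has the ranking
\[
C\setminus C_i\ \succ_i\ A_\theta\ \succ_i\ A_{3-\theta}\ \succ_i\ C_i,
\]
where each block is arranged according to one fixed order of $\cM$. The algorithm knows everything except the map $o$.

We define two distributions $\PP_1$ and $\PP_2$ over such instances. Under $\PP_\theta$, the opponents are independent with law
\[
\pi_\theta(i)=\frac{1-\gamma}{2K}\quad(i\in N_\theta),\qquad
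\pi_\theta(i)=\frac{1+\gamma}{2K}\quad(i\in N_{3-\theta}).
\]
Let $S_\theta=A_\theta\cup\bigcup_{i\in N_{3-\theta}}C_i$. As $H\to\infty$, the law of large numbers gives, in $\PP_\theta$-probability,
\[
\mu(C_i)\to\frac{\pi_\theta(i)}2\le\frac9{32K}<\frac3{8K}\le\frac1{2K}-\epsilon,
\qquad
\mu(S_\theta)\to\frac14+\frac{1+\gamma}4=\frac12+2\epsilon.
\]
Fix $H$ so large that, for each $\theta$, with $\PP_\theta$-probability at least $1-\delta$ we have $\mu(C_i)<\frac1{2K}-\epsilon$ for all $i$ and $\mu(S_\theta)>\frac12+\epsilon$. On this event, every $b\in C_i$ is $\epsilon$-blocked by $(\{i\},\cM\setminus C_i)$, and every element of $A_{3-\theta}$ is $\epsilon$-blocked by $(N_\theta,S_\theta)$. So the $\epsilon$-PVC is contained in $A_\theta$.

Let $\mathcal O_\theta$ be the law of the output when the instance is drawn from $\PP_\theta$. We have shown that $\mathcal O_\theta(A_\theta)\ge1-2\delta$. The inequality of \citet{BH79} states that $P(E^c)+P'(E)\ge\frac12\exp(-\KL(P\|P'))$ for all probability measures $P,P'$ and events $E$. Applying it with $E=A_1$ gives
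\[
\KL(\mathcal O_1\|\mathcal O_2)\ge\log\frac1{8\delta}\ge\frac14\log\frac1\delta.
\]
By Lemma~\ref{lem:kl} below, the left side is at most $132\gamma^2\,\E_1[Q]/K$, where $\E_1$ averages over $\PP_1$ and the randomness of the algorithm. Since $K\ge1/(16\epsilon)$ and $\gamma=8\epsilon$, we conclude that $\E_1Q=\Omega(\epsilon^{-3}\log\frac1\delta)$. Some instance has expected cost at least this average.
\end{proof}

It remains to bound the information in a query. Testing a voter becomes more informative once most other possible opponents have been ruled out. We deal with this by disclosing the opponent before that point, and charging the disclosure to the earlier tests.

\begin{lemma}\label{lem:kl}
In the construction above, every algorithm satisfies $\KL(\mathcal O_1\|\mathcal O_2)\le132\gamma^2\,\E_1[Q]/K$.
\end{lemma}

\begin{proof}
Since $\cD$ is known, generative queries can be absorbed into the random seed of the algorithm. A ranking query of size $\ell$ to voter $i$ can be answered by $\ell$ \emph{tests} of the form ``is $o(b)=i$?''. Immediately after $K$ different voters have tested negative for $b$, we \emph{disclose} $o(b)$. We skip repeated tests, as well as all tests of an alternative whose opponent has been found or disclosed. There are then at most $Q$ tests and at most $Q/K$ disclosures. Their total number is also bounded in terms of $K$ and $H$, and the output is a function of their outcomes and the seed.

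Condition on the seed and on the history before a test or disclosure for $b$. Let $F$ be the set of voters who have not tested negative for $b$, so that $|F|\ge K$. The history constrains each opponent separately, and the opponents are independent. Under $\PP_\theta$, the conditional law of $o(b)$ is thus $p_\theta(i)=\pi_\theta(i)/\pi_\theta(F)$ for $i\in F$. With $\rho=\frac{1+\gamma}{1-\gamma}\le\frac97$, the ratio $p_1(i)/p_2(i)$ lies in $[\rho^{-2},\rho^2]$. For all $i\in F$, we get
\[
\Big|\frac{p_1(i)}{p_2(i)}-1\Big|\le\rho^2-1=\frac{4\gamma}{(1-\gamma)^2}\le6\gamma,
\qquad
p_2(i)\le\frac\rho{|F|}\le\frac2K\le\frac14.
\]
Recall that $\KL(P\|P')\le\sum_x(P(x)-P'(x))^2/P'(x)$, which follows from $\log y\le y-1$. The conditional divergence of a disclosure is therefore at most $36\gamma^2$. That of a test of voter $i$ is at most
\[
\frac{(p_1(i)-p_2(i))^2}{p_2(i)(1-p_2(i))}\le36\gamma^2\,\frac{p_2(i)}{1-p_2(i)}\le\frac{96\gamma^2}K.
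\]
The seed has the same law in both cases. By the chain rule, the divergence between the two joint laws of the seed and the history is at most
\[
\frac{96\gamma^2}K\,\E_1Q+36\gamma^2\,\frac{\E_1Q}K=\frac{132\gamma^2}K\,\E_1Q.
\]
Passing to the output cannot increase the divergence.
\end{proof}

A pairwise query is a ranking query of size two, so Theorems~\ref{thm:pair} and~\ref{thm:lower} together settle the pairwise complexity.

\begin{corollary}
For $\epsilon\le1/64$ and $\delta\le1/16$, the optimal worst-case expected number of pairwise queries for finding an element of the $\epsilon$-PVC with probability at least $1-\delta$ is $\Theta(\epsilon^{-3}\log\frac1\delta)$.
\end{corollary}

\section{Discussion}

Our results show that there is no tradeoff between generating statements and comparing them. Algorithm~\ref{alg:pair} is optimal in both resources at once, and unlimited generation would not lower the order of the number of comparisons. On average, each of its seats answers $O(1/\epsilon)$ comparisons, a number that does not grow with the desired confidence.

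Two finer questions remain open. First, our tight pairwise bound concerns expected cost. Under a fixed budget, Corollary~\ref{cor:cap} is optimal for constant $\delta$ but leaves a factor of $\log\frac1\delta$ in general. Second, by Theorem~\ref{thm:lower}, an algorithm with $O(\epsilon^{-2}\log\frac1\delta)$ min-queries needs queries of average size $\Omega(1/\epsilon)$. Algorithm~\ref{alg:min} is within a factor of $O(\log\frac1{\epsilon\delta})$ of this size, and we do not know whether that factor can be removed.

Finally, the two algorithms make different demands on participants. Algorithm~\ref{alg:min} consults each seat at most once, whereas Algorithm~\ref{alg:pair} may return to it over $\Theta(\epsilon^{-2})$ rounds. On a deliberation platform, where people come and go, it would be valuable to attain the optimal number of comparisons with a single session per participant.

\end{document}
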